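\documentclass[twoside,notitlepage,12pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[tw]{Example}
\newtheorem{question}{Question}

\newcommand{\loe}{\leqslant}
\newcommand{\goe}{\geqslant}
\newcommand{\subs}{\subseteq}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\Gam}{\Gamma}
\newcommand{\Pe}{\mathbb P}
\newcommand{\Ef}{\mathcal F}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\setof}[2]{\{#1\colon #2\}}
\newcommand{\fin}[1]{[#1]^{<\omega}}

\title{Skeletons of implications and lattices of finite breadth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

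\begin{abstract}
A lattice is lower finite if each of its elements has finitely many predecessors. Lower finite lattices of breadth two and cardinality $\aleph_1$ exist in ZFC. We show that, if a weakly compact cardinal is consistent, ZFC provides no larger ones, whatever finite breadth is allowed. Namely, after the Levy collapse to $\aleph_2$ of a cardinal which is $n$-Mahlo for every $n$, each lower finite lattice of cardinality $\aleph_2$ has infinite breadth. In particular, there is no $n$-ladder of cardinality $\aleph_2$ for any $n$. This extends Notaro's solution of Ditor's problem from three lower covers to any finite number.

The proof uses skeletons of implications and their projections onto elementary submodels. As corollaries, we find all possible bounds for the size of lower finite lattices of finite breadth, and we obtain a restriction on unconditional bases in $L_p(\{-1,1\}^{\omega_2})$.
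\end{abstract}

\tableofcontents

\section{Introduction}

A set of cardinality $\aleph_n$ admits a finite-valued set mapping without free sets of size $n+2$, and a larger set does not (Kuratowski \cite{Kur}). The orbits of such a mapping may be infinite. If they are required to be finite, one arrives at a question about lattices, raised by Ditor \cite{Dit} in 1984: how large can a lattice of a given finite breadth be, if all its principal ideals are finite? Ditor proved that breadth $n+1$ allows at most $\aleph_n$ elements, and that this bound is attained for $n\loe1$. His examples are \emph{ladders}. An $n$-ladder is a lower finite lattice in which every element has at most $n$ lower covers. Ladders permit building a large structure from finite pieces, amalgamating boundedly many at a time. For this reason $2$-ladders of cardinality $\aleph_1$ appear in representation theorems, see Dobbertin \cite{Dob} and Gr\"atzer, Lakser \& Wehrung \cite{GLW}.

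Above $\aleph_1$, all examples known to us require additional axioms. Wehrung \cite{Weh} obtained a $3$-ladder of cardinality $\aleph_2$ from Martin's Axiom for $\aleph_1$ dense sets, and also from a morass. Notaro \cite{Not1} showed that in the constructible universe there is an $(n+1)$-ladder of cardinality $\aleph_n$ for each $n$. He then proved that the non-existence of a $3$-ladder of cardinality $\aleph_2$ is equiconsistent with a Mahlo cardinal \cite{Not2}. This is the work closest to ours.

The last result concerns the extremal case of Ditor's bound. For amalgamation arguments the exact number of lower covers is often immaterial, and the natural problem is the following.
\begin{quote}
\emph{Does ZFC prove that there is a lower finite lattice of cardinality $\aleph_2$ and of some finite breadth? Does it give an $n$-ladder of cardinality $\aleph_2$ for some $n$?}
\end{quote}
To our knowledge this has been open already for $n=4$. We answer both questions in the negative. If an $n$-Mahlo cardinal is collapsed to $\aleph_2$, then every lower finite join-semilattice of cardinality $\aleph_2$ has breadth at least $n+3$ (Theorem \ref{levels}). The case $n=0$ is Ditor's bound and the case $n=1$ should be regarded as Notaro's. Collapsing a cardinal which is $n$-Mahlo for all $n$, we get a model where finite breadth forces cardinality at most $\aleph_1$ (Theorem \ref{main}). We do not know whether this large cardinal assumption is optimal.

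The method has a parallel in Banach space theory. Kubi\'s \cite{Kub} describes a nonseparable space by a \emph{projectional skeleton}, a family of projections indexed by a $\sigma$-complete directed set, and he extracts the relevant projections from elementary submodels. In Section \ref{skel} we consider families of sets of implications of the form ``$x$ belongs to the closure of $A$''. We also assume $\sigma$-completeness and, in place of directedness, we impose the requirement that any finitely many of these sets generate only finite closures. The central fact is a free set lemma for such skeletons. In Section \ref{subm} we show that an elementary submodel projects a skeleton in the Levy collapse onto a skeleton in an intermediate model. A single closure operator does not remain a closure operator under this projection, while a skeleton remains a skeleton. This is what allows the argument to be iterated.

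Section \ref{latt} contains the results on lattices. In Section \ref{ellp} we return to Banach spaces and show that, in our model, $L_p(\{-1,1\}^{\omega_2})$ with $1<p<\infty$, $p\ne2$, has no unconditional basis resembling the Haar system.

\section{Preliminaries}

By a \emph{closure} on a set $X$ we mean a monotone map $c\colon\fin X\to\fin X$ such that $A\subs c(A)=c(c(A))$. Thus closures of finite sets are always finite. A finite set $S\subs X$ is \emph{independent} if $x\notin c(S\setminus\{x\})$ for every $x\in S$. Subsets of independent sets are independent. We have three examples in mind.
\begin{enumerate}
\item[(A)] $X$ is a locally finite algebra and $c(A)$ is the subalgebra generated by $A$.
\item[(B)] A family $\Ef\subs\fin X$ is \emph{cofinal}, that is, each finite subset of $X$ is contained in a member of $\Ef$, and $c(A)=\bigcap\setof{F\in\Ef}{A\subs F}$.
\item[(C)] $X$ is a join-semilattice which is \emph{lower finite}, that is, each element has finitely many predecessors. Here $c(\emptyset)=\emptyset$ and $c(A)=\setof{x}{x\loe\bigvee A}$ for $A\ne\emptyset$.
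\end{enumerate}

The \emph{breadth} of a join-semilattice is the least $n\goe1$ such that the join of any nonempty finite set is the join of at most $n$ of its elements. It is infinite if there is no such $n$. The next statement is folklore.

\begin{prop}\label{breadth}
Let $n\goe1$. A lower finite join-semilattice has breadth greater than $n$ if and only if it contains an independent set of size $n+1$. In this case some element has more than $n$ lower covers.
\end{prop}

\begin{proof}
No proper subset of an independent set has the same join. Conversely, take a set whose join is not the join of at most $n$ of its elements. A minimal nonempty subset with the same join is independent and has more than $n$ elements.

Let $S$ be independent and $|S|=n+1$. For $x\in S$, the element $b_x=\bigvee(S\setminus\{x\})$ lies below a lower cover of $\bigvee S$. These covers are pairwise distinct, because $b_x\vee b_y=\bigvee S$ whenever $x\ne y$.
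\end{proof}

In particular, an $n$-ladder has breadth at most $n$.

A cardinal is \emph{$0$-Mahlo} if it is inaccessible. It is \emph{$(n+1)$-Mahlo} if it is inaccessible and the $n$-Mahlo cardinals below it form a stationary set. A weakly compact cardinal is $n$-Mahlo for every $n$, and an $n$-Mahlo cardinal remains $n$-Mahlo in $L$.

Given a regular uncountable cardinal $\lam$, we write $\Pe_\al=\Col(\lam,{<}\al)$ for the Levy collapse. Its conditions are partial functions on $\al\times\lam$ of size $<\lam$, and larger functions are stronger. If $\al>\lam$ is inaccessible, then $\Pe_\al$ has the $\al$-chain condition, preserves cardinals $\loe\lam$, adds no countable sequences of ground model elements, and forces $\al=\lam^+$. For $\al<\kappa$ we have $\Pe_\kappa\cong\Pe_\al\times\Pe^\al_\kappa$, where $\Pe^\al_\kappa$ consists of the conditions with domain in $[\al,\kappa)\times\lam$. In an extension by $\Pe_\al$, the union of an increasing sequence $q_0\subs q_1\subs\dots$ in $\Pe^\al_\kappa$ is still a condition. See \cite{Jech,Kan} for these facts. The symbol $V_\al$ always refers to the ground model.

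\section{Skeletons of implications}\label{skel}

\subsection{Definition and basic properties}

An \emph{implication} on $X$ is a pair $\pair Ax$ with $A\in\fin X$ and $x\in X$. Let $R$ be a set of implications. A set $F\subs X$ is \emph{$R$-closed} if $x\in F$ whenever $\pair Ax\in R$ and $A\subs F$. We call $R$ \emph{locally finite} if every finite subset of $X$ is contained in a finite $R$-closed set.

This property passes to subsets of $R$, and it is absolute between transitive models containing $X$ and $R$. If it fails, then it fails for a countable subset of $R$. Indeed, the least $R$-closed set containing some finite $B$ is then infinite, and each of its points is obtained from $B$ by finitely many implications.

A \emph{skeleton} on $X$ is a family $\{R_s\}_{s\in\Gam}$ of sets of implications on $X$, indexed by a nonempty quasi-ordered set $\Gam$, such that
\begin{enumerate}
\item[(1)] $s\loe t$ implies $R_s\subs R_t$;
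\item[(2)] every sequence $s_0\loe s_1\loe\dots$ has an upper bound in $\Gam$;
\item[(3)] $\bigcup_{s\in\Gam_0}R_s$ is locally finite for every finite $\Gam_0\subs\Gam$.
\end{enumerate}
The set $\Gam$ need not be directed. Keeping only the implications on a subset $Y$ of $X$, we get a skeleton on $Y$, since the trace of a closed set on $Y$ is closed.

A finite set $S\subs X$ is \emph{$s$-free} if
$$\pair{S\setminus\{x\}}x\notin R_t\qquad\text{for all }x\in S\text{ and }t\goe s.$$
It is \emph{free} if it is $s$-free for some $s$. We denote by $\Fr(\mu,m)$ the statement that every skeleton on a set of cardinality $\mu$ has a free set of size $m$. By restriction, the same then holds on all larger sets.

A closure $c$ gives a skeleton with a single member $\setof{\pair Ax}{x\in c(A)}$, and its free sets are the independent ones. Hence $\Fr(\mu,m)$ implies that each closure on a set of cardinality at least $\mu$ has an independent set of size $m$.

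\subsection{The main lemma}

Fix a skeleton $\{R_s\}_{s\in\Gam}$ on $X$ and an integer $m\goe1$. For $\vec s=\langle s_j\rangle_{j<m}\in\Gam^m$ and $A\in[X]^m$ put
$$K(\vec s,A)=\setof{x\in X}{(\forall\,j<m)(\exists\,t\goe s_j)\;\;\pair Ax\in R_t}.$$
The use of a finite list of indices, one of which works but we cannot tell in advance which, is reminiscent of proofs of the Halpern--L\"auchli theorem.

\begin{lm}\label{key}
Assume $X$ has infinite cardinality $\mu$. There are $\vec s\in\Gam^m$ and $Z\subs X$ such that $|Z|=\mu$ and
$$|Z\cap K(\vec s,A)|<\mu\qquad\text{for every }A\in[Z]^m.$$
\end{lm}

\begin{proof}
Suppose otherwise. We define sets $Z_n$ of cardinality $\mu$, sets $A_n\in[Z_n]^m$ and tuples $\vec s^{\,n}\in\Gam^m$ for $n\in\omega$. Let $Z_0=X$ and choose $\vec s^{\,0},\vec s^{\,1}$ arbitrarily.

Assume $Z_n$ and $\vec s^{\,n}$ are given. By the supposition, there is $A_n\in[Z_n]^m$ such that the set
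$$Z_{n+1}=\bigl(Z_n\cap K(\vec s^{\,n},A_n)\bigr)\setminus A_n$$
has cardinality $\mu$. Write $A_n=\setof{a^n_j}{j<m}$. If $n\goe1$, then $A_n\subs Z_n\subs K(\vec s^{\,n-1},A_{n-1})$. Therefore, for each $j<m$ we can choose $s^{n+1}_j\goe s^{n-1}_j$ with
\begin{equation}\label{fire}
\pair{A_{n-1}}{a^n_j}\in R_{s^{n+1}_j}.
\end{equation}
This defines $\vec s^{\,n+1}$ and completes the construction.

For each $j<m$ the sequences $\langle s^{2n}_j\rangle_{n\in\omega}$ and $\langle s^{2n+1}_j\rangle_{n\in\omega}$ are increasing. By (2), they have upper bounds $u_j$ and $v_j$. Let $R=\bigcup_{j<m}(R_{u_j}\cup R_{v_j})$. By (1), $R$ contains all the implications (\ref{fire}). So every $R$-closed set containing $A_0$ contains each $A_n$. The sets $A_n$ are nonempty and pairwise disjoint, hence $R$ is not locally finite. This contradicts (3).
\end{proof}

\subsection{Adding a point}

Now fix also $\vec s\in\Gam^m$. Let
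$$\Gam^*=\setof{\vec t\in\Gam^m}{t_j\goe s_j\text{ for all }j<m},$$
ordered coordinatewise. For $z\in X$ and $\vec t\in\Gam^*$ define
$$R^z_{\vec t}=\Bigl\{\pair By\colon \pair{B\cup\{z\}}y\in\bigcup_{j<m}R_{t_j}\Bigr\}.$$
Fixing a point in this way is the usual step in free set theorems. In lattice terms it is the projection onto an ideal from an outside element, as in \cite{Dit,Not2}.

\begin{lm}\label{derived}
\begin{enumerate}
\item[(a)] The union of finitely many sets of the form $R^z_{\vec t}$, where both $z$ and $\vec t$ may vary, is locally finite. In particular, $\{R^z_{\vec t}\}_{\vec t\in\Gam^*}$ is a skeleton for each $z\in X$.
\item[(b)] Let $A\in[X]^m$ and $z\in X\setminus(A\cup K(\vec s,A))$. If $A$ is free in $\{R^z_{\vec t}\}_{\vec t\in\Gam^*}$, then $A\cup\{z\}$ is free in $\{R_s\}_{s\in\Gam}$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Given a finite set $B$, use (3) to find a finite set which contains $B$ and all the points $z$ involved, and which is $R_{t_j}$-closed for all the indices $t_j$ involved. This set is closed under the union in question. Conditions (1) and (2) for $\Gam^*$ hold coordinatewise.

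(b) Let $A$ be $\vec t$-free. Since $z\notin K(\vec s,A)$, there is $j<m$ such that $\pair Az\notin R_u$ for all $u\goe s_j$. We claim that $A\cup\{z\}$ is $t_j$-free. Fix $u\goe t_j$. Then $\pair Az\notin R_u$. Suppose that $\pair{(A\setminus\{y\})\cup\{z\}}y\in R_u$ for some $y\in A$. Replacing $t_j$ by $u$ in $\vec t$, we get $\vec u\goe\vec t$ with $\pair{A\setminus\{y\}}y\in R^z_{\vec u}$. This is impossible, as $A$ is $\vec t$-free.
\end{proof}

We can now extend the free set theorem to skeletons. No large cardinals are needed here.

\begin{tw}\label{zfc}
$\Fr(\aleph_k,k+1)$ holds for every $k\in\omega$.
\end{tw}

\begin{proof}
Let $X=\setof{x_n}{n\in\omega}$ be infinite and suppose no singleton is free. Then there are $s_0\loe s_1\loe\dots$ with $\pair\emptyset{x_n}\in R_{s_n}$. If $t$ is an upper bound of this sequence, then $X$ is the only $R_t$-closed set, contrary to (3). This proves the case $k=0$.

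Assume $\Fr(\aleph_k,m)$, where $m=k+1$, and consider a skeleton on a set of cardinality $\aleph_{k+1}$. Let $\vec s$ and $Z$ be given by Lemma \ref{key}. Choose $Y\subs Z$ with $|Y|=\aleph_k$. The union of the sets $Z\cap K(\vec s,A)$ over $A\in[Y]^m$ has cardinality at most $\aleph_k$. Pick $z\in Z\setminus Y$ outside this union. By the induction hypothesis, the skeleton $\{R^z_{\vec t}\}_{\vec t\in\Gam^*}$ has a free set $A\in[Y]^m$. By Lemma \ref{derived}(b), $A\cup\{z\}$ is free in the original skeleton.
\end{proof}

\section{Elementary submodels and projections}\label{subm}

In the last proof, each new point costs one cardinal. We shall now pay with one degree of Mahloness instead. Induction on this degree is familiar from Schmerl's partition theorem \cite{Sch}. Throughout this section $\lam$ is a fixed regular uncountable cardinal and $\kappa>\lam$ is inaccessible.

\subsection{The projection induced by a submodel}

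The following lemma is a standard consequence of the chain condition.

\begin{lm}\label{trace}
Let $\dot f$ be a $\Pe_\kappa$-name for a function from $V_\kappa$ to $\kappa$. Let $\theta$ be a sufficiently large regular cardinal and let $M\preceq\pair{H(\theta)}\in$ be such that $\lam,\kappa,\dot f\in M$ and $\al=M\cap\kappa$ is an inaccessible cardinal below $\kappa$. Then there is a $\Pe_\al$-name $\dot f_M$ for a function from $V_\al$ to $\al$ such that
$$\dot f^G\restriction V_\al=(\dot f_M)^{G\cap\Pe_\al}$$
for every $\Pe_\kappa$-generic filter $G$.
\end{lm}

\begin{proof}
If $D\in M$ and $|D|<\kappa$, then $|D|<\al$ and hence $D\subs M$. It follows that $M\cap V_\kappa=V_\al$, and so $M\cap\Pe_\kappa=\Pe_\al$.

Fix $a\in V_\al$. By elementarity, $M$ contains a maximal antichain $D_a\subs\Pe_\kappa$ and a function $v_a\colon D_a\to\kappa$ such that each $p\in D_a$ forces $\dot f(a)=v_a(p)$. Since $|D_a|<\kappa$, we have $D_a\subs M$. Thus $D_a$ is a maximal antichain of $\Pe_\al$ and the values of $v_a$ are below $\al$. Let $\dot f_M(a)$ be $v_a(p)$, where $p$ is the unique member of $D_a$ in the generic filter.
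\end{proof}

\subsection{A stepping-up theorem}

\begin{tw}\label{step}
Let $m\goe1$. Assume that the set $E$ of all inaccessible $\al\in(\lam,\kappa)$ such that $\Pe_\al$ forces $\Fr(\lam^+,m)$ is stationary in $\kappa$. Then $\Pe_\kappa$ forces $\Fr(\lam^+,m+1)$.
\end{tw}

\begin{proof}
Suppose that $p_0\in\Pe_\kappa$ forces that $\{R_s\}_{s\in\Gam}$ is a skeleton on $\kappa$ with no free set of size $m+1$. We omit the dots over names. Strengthening $p_0$, we may assume that the underlying set of $\Gam$ is a fixed ordinal $\gamma$. Fix names for $\vec s\in\Gam^m$ and $Z\subs\kappa$ which $p_0$ forces to satisfy Lemma \ref{key}. The symbols $K(\vec s,A)$, $\Gam^*$ and $R^z_{\vec t}$ are understood in the extension by $\Pe_\kappa$. There, call a set $Q$ of implications \emph{realized} if $Q\subs R^z_{\vec t}$ for some $z<\kappa$ and $\vec t\in\Gam^*$.

Choose names for functions $f_1,f_2,f_3\colon V_\kappa\to\kappa$ such that $p_0$ forces the following.
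\begin{itemize}
\item $f_1(\xi)=\min(Z\setminus\xi)$ for $\xi<\kappa$.
\item $Z\cap K(\vec s,A)\subs f_2(A)$ for $A\in[Z]^m$.
\item $f_3(Q)=1$ if $Q$ is a realized set of implications, and $f_3(Q)=0$ otherwise.
\end{itemize}
The function $f_2$ exists because $\kappa$ remains regular. The ordinals of the form $M\cap\kappa$, where $M\preceq\pair{H(\theta)}\in$ contains $\lam,\kappa,p_0$ and these three names, include a closed unbounded subset of $\kappa$. So we may fix such an $M$ with $\al=M\cap\kappa\in E$. Note that $p_0\in\Pe_\al$.

Let $W$ be an extension of the ground model by a $\Pe_\al$-generic filter containing $p_0$. By an \emph{upper extension} we mean an extension of $W$ by $\Pe^\al_\kappa$. Lemma \ref{trace} says that the functions $f_i\restriction V_\al$ have values in $\al$, belong to $W$, and are the same in all upper extensions. Consequently:
\begin{enumerate}
\item[(i)] The set $Y=Z\cap\al$ belongs to $W$, does not depend on the upper extension, and is unbounded in $\al$. Hence $|Y|=\lam^+$ in $W$.
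\item[(ii)] In every upper extension, $Z\cap K(\vec s,A)\subs\al$ for all $A\in[Y]^m$.
\item[(iii)] Let $Q$ be, in $W$, a countable set of implications on $Y$. If $Q$ is realized in one upper extension, then it is realized in all of them.
\end{enumerate}
For (iii), observe that $Q\in V_\al$, because $\Pe_\al$ adds no countable sequences and $\al$ is regular.

We now work in $W$, where $\Vdash$ refers to $\Pe^\al_\kappa$. Since $Z$ is forced to be unbounded in $\kappa$, there are $z\in[\al,\kappa)$ and $q_0\in\Pe^\al_\kappa$ with $q_0\Vdash z\in Z$. Let $\Delta$ be the set of pairs $\pair q{\vec t\,}$ such that $q_0\subs q\in\Pe^\al_\kappa$, $\vec t\in\gamma^m$ and $q\Vdash\vec t\in\Gam^*$. It is nonempty. Put
$$\pair q{\vec t\,}\loe\pair{q'}{\vec u}\quad\text{if}\quad q\subs q'\text{ and }q'\Vdash\vec t\loe\vec u.$$
For $d=\pair q{\vec t\,}\in\Delta$ define
$$Q_d=\setof{\pair By}{B\in\fin Y,\ y\in Y,\ q\Vdash\pair By\in R^z_{\vec t}}.$$

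We claim that $\{Q_d\}_{d\in\Delta}$ is a skeleton on $Y$. Condition (1) is clear. If $\langle\pair{q_n}{\vec t_n}\rangle_{n\goe1}$ is increasing in $\Delta$, then $\bigcup_nq_n$ is a condition forcing that $\langle\vec t_n\rangle_{n\goe1}$ is increasing in $\Gam^*$. Some stronger condition $q$ forces that a particular $\vec t\in\gamma^m$ is an upper bound of this sequence. Then $\pair q{\vec t\,}$ is an upper bound in $\Delta$, which gives (2).

To check (3), fix $d_1,\dots,d_l\in\Delta$ and a countable set $Q\subs Q_{d_1}\cup\dots\cup Q_{d_l}$. It suffices to show that $Q$ is locally finite. The first coordinate of $d_i$ forces that $Q\cap Q_{d_i}$ is realized. These $l$ conditions may be pairwise incompatible. Nevertheless, by (iii), all the sets $Q\cap Q_{d_i}$ are realized in one and the same upper extension, possibly by different points. By Lemma \ref{derived}(a), $Q$ is locally finite there, and hence also in $W$. The claim is proved.

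Since $\al\in E$, the statement $\Fr(\lam^+,m)$ holds in $W$. By (i), there are $d=\pair q{\vec t\,}\in\Delta$ and a $d$-free set $A\in[Y]^m$. Pass to an upper extension whose generic filter contains $q$.

In this extension $A$ is $\vec t$-free in the skeleton $\{R^z_{\vec u}\}_{\vec u\in\Gam^*}$. Indeed, otherwise there are $y\in A$, $\vec u\in\gamma^m$ and $q'\supseteq q$ such that $q'$ forces $\vec t\loe\vec u$ and $\pair{A\setminus\{y\}}y\in R^z_{\vec u}$. Then $d'=\pair{q'}{\vec u}\goe d$ and $\pair{A\setminus\{y\}}y\in Q_{d'}$, although $A$ is $d$-free.

Finally, $z\in Z\setminus\al$, so $z\notin A\cup K(\vec s,A)$ by (ii). By Lemma \ref{derived}(b), the set $A\cup\{z\}$ is free in $\{R_s\}_{s\in\Gam}$. It has $m+1$ elements, which contradicts the choice of $p_0$.
\end{proof}

\section{Lattices of finite breadth}\label{latt}

\begin{tw}\label{levels}
Let $k\goe1$ and let $\kappa$ be $n$-Mahlo. Then $\Col(\omega_k,{<}\kappa)$ forces $\Fr(\aleph_{k+1},k+n+2)$. In particular, it forces that every lower finite join-semilattice of cardinality at least $\aleph_{k+1}$ has breadth at least $k+n+2$.
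\end{tw}

\begin{proof}
We use induction on $n$, for all $\kappa$ at once. For $n=0$ apply Theorem \ref{zfc} in the extension. If $\kappa$ is $(n+1)$-Mahlo, then the induction hypothesis applies to stationarily many $\al<\kappa$, and we use Theorem \ref{step} with $\lam=\omega_k$ and $m=k+n+2$. The last assertion follows from Proposition \ref{breadth}.
\end{proof}

Recall that a family $\Ef$ has \emph{infinite VC-dimension} if there are arbitrarily large finite sets $S$ such that every subset of $S$ has the form $F\cap S$ with $F\in\Ef$.

\begin{tw}\label{main}
Assume $\kappa$ is $n$-Mahlo for every $n\in\omega$. The following statements hold in the extension by $\Col(\omega_1,{<}\kappa)$.
\begin{enumerate}
\item[(a)] Every closure on a set of cardinality at least $\aleph_2$ has independent sets of all finite sizes. In particular, this is true for locally finite algebras.
\item[(b)] Every lower finite join-semilattice of finite breadth has cardinality at most $\aleph_1$.
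\item[(c)] For no $n$ is there an $n$-ladder of cardinality $\aleph_2$.
\item[(d)] Every cofinal family $\Ef\subs\fin{\omega_2}$ closed under intersections has infinite VC-dimension.
\end{enumerate}
\end{tw}

\begin{proof}
By Theorem \ref{levels}, $\Fr(\aleph_2,m)$ holds for all $m$. This gives (a), and then (b) and (c) follow from Proposition \ref{breadth}. For (d), let $S$ be independent for the closure (B) associated with $\Ef$. If $T\subs S$, then $c(T)\in\Ef$ and $c(T)\cap S=T$.
\end{proof}

Together with Wehrung's examples \cite{Weh}, this settles the problem stated in the Introduction.

\begin{wn}
Assume that a weakly compact cardinal is consistent with ZFC. Then the existence of a lower finite lattice of finite breadth and cardinality $\aleph_2$ is independent of ZFC. So is the existence of an $n$-ladder of cardinality $\aleph_2$, for each $n\goe3$.
\end{wn}

By Ditor's results, lower finite lattices of finite breadth always reach cardinality $\aleph_1$ and never reach $\aleph_\omega$. In $L$ they attain every $\aleph_k$, by the theorem of \cite{Not1} quoted in the Introduction. All the remaining possibilities occur as well.

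\begin{wn}
Let $k\goe1$. Relative to a cardinal which is $n$-Mahlo for every $n$, it is consistent that there is a $(k+1)$-ladder of cardinality $\aleph_k$, while no lower finite join-semilattice of finite breadth has larger cardinality.
\end{wn}

\begin{proof}
We may assume that $V=L$ and that $\kappa$ is $n$-Mahlo for every $n$. Fix a $(k+1)$-ladder of cardinality $\aleph_k$. It remains such a ladder after forcing with $\Col(\omega_k,{<}\kappa)$, since $\aleph_k$ is preserved. Now apply Theorem \ref{levels} for all $n$.
\end{proof}

\section{Spaces of integrable functions}\label{ellp}

Let $1<p<\infty$ and $p\ne2$. Using free sets, Enflo \& Rosenthal \cite{EnRo} proved that $L_p(\{-1,1\}^X)$ has no unconditional basis when $|X|\goe\aleph_\omega$. They left the smaller uncountable cardinals open, see \cite[Problem 1.1]{Rod}. In our model the bound drops to $\aleph_2$ for bases of a natural special form. We make no claim about arbitrary bases.

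For a finite set $F\subs X$, let $L_p(F)$ be the space of functions depending only on the coordinates in $F$, and let $E_F$ be the conditional expectation onto it. Call a basis of $L_p(\{-1,1\}^X)$ \emph{cylindrical} if the family of all $F\in\fin X$ such that $L_p(F)$ is spanned by a part of the basis is cofinal. For $X=\omega$, the Haar system is cylindrical.

\begin{prop}
Let $1<p<\infty$ and $p\ne2$. If $L_p(\{-1,1\}^X)$ has a cylindrical unconditional basis, then $X$ carries a closure whose independent sets have bounded size.
\end{prop}

\begin{proof}
Let $\{e_i\}$ be the basis, let $\Ef$ be the cofinal family from the definition, and consider the associated closure (B). Fix a nonempty independent set $S$ and let $N=|S|$. For $x\in S$ choose $F_x\in\Ef$ with $F_x\cap S=S\setminus\{x\}$. Let $P_x$ be the basis projection onto $L_p(F_x)$.

For finite sums $f_x=\sum_ia_{x,i}e_i$, unconditionality and Khintchine's inequalities for one and for two independent sequences of signs show that
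$$\Bigl\|\Bigl(\sum_{x}|f_x|^2\Bigr)^{1/2}\Bigr\|_p\quad\text{and}\quad\Bigl\|\Bigl(\sum_{x,i}|a_{x,i}e_i|^2\Bigr)^{1/2}\Bigr\|_p$$
are equivalent, with constants depending only on $p$ and on the basis. The second quantity does not increase when coefficients are deleted. Hence, for some $C$ independent of $S$ and for all $f_x\in L_p$,
\begin{equation}\label{square}
\Bigl\|\Bigl(\sum_{x\in S}|P_xf_x|^2\Bigr)^{1/2}\Bigr\|_p\loe C\Bigl\|\Bigl(\sum_{x\in S}|f_x|^2\Bigr)^{1/2}\Bigr\|_p.
\end{equation}

Let $\tau_g$ be the translation by $g\in\{-1,1\}^X$. Inequality (\ref{square}) holds for the operators $\tau_gP_x\tau_g$, and therefore for their averages over $g$. The average sends a Walsh function $w$ to $\langle P_xw,w\rangle w$, so it equals $E_{F_x}$. Thus (\ref{square}) holds with $E_{F_x}$ in place of $P_x$. By duality it then holds also for the conjugate exponent, and we may assume that $p<2$.

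Take all $f_x$ equal to the indicator of the set of points whose coordinates in $S$ are all $1$. Then $E_{F_x}f_x=1/2$ on the set where $x$ is the only coordinate in $S$ equal to $-1$. These $N$ sets are disjoint and each has measure $2^{-N}$. Consequently
$$\tfrac12\,(N2^{-N})^{1/p}\loe C\,N^{1/2}\,2^{-N/p},$$
that is, $N^{1/p-1/2}\loe2C$.
\end{proof}

\begin{wn}
In the model of Theorem \ref{main}, the space $L_p(\{-1,1\}^{\omega_2})$ has no cylindrical unconditional basis for any $1<p<\infty$, $p\ne2$.
\end{wn}

\section{Final remarks and open problems}

It is essential that condition (3) speaks about several indices at once.

\begin{ex}
There is a family $\{R_s\}_{s\in\Gam}$ of locally finite sets of implications on $\omega_2$ which satisfies (1) and (2) and has no free set of size $3$.
\end{ex}

\begin{proof}
Let $\Gam$ be the $\sigma$-closed forcing $\Col(\omega_1,\omega_2)$, with stronger conditions regarded as larger. In the extension, the ground model $\omega_2$ has cardinality $\aleph_1$, so it carries a $2$-ladder. Let $\dot c$ be a name for the corresponding closure and put $R_s=\setof{\pair Ax}{s\Vdash x\in\dot c(A)}$. Conditions (1) and (2) are clear. If some $t\goe s$ forces $\dot c(B)=F$, then $F$ is a finite $R_s$-closed set containing $B$. Finally, given $s$ and a set $S$ of size $3$, some $t\goe s$ forces a particular $x\in S$ into $\dot c(S\setminus\{x\})$.
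\end{proof}

One statement in the literature calls for a comment. As we understand it, \cite{BKL} asserts in ZFC the existence of locally finite structures of cardinality $\aleph_r$ without independent sets of size $r+2$. For $r=2$ this is incompatible with the case $k=n=1$ of Theorem \ref{levels}, granted the consistency of a Mahlo cardinal. The construction there lifts amalgamation from finite structures to countable ones, and such a lifting can fail for locally finite structures. For instance, take $\omega$ with the predecessor function. Extend it once by a point $a$ with $f(a,2i)=2i+1$, and once by a point $b$ with $f(b,2i+1)=2i+2$, letting $f$ return its first argument in all other cases. Both extensions are locally finite and have no independent set of size $3$. In any amalgam over $\omega$, however, the set $\{a,b,0\}$ generates an infinite substructure. The proof of Lemma \ref{key} exploits the same alternation.

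By \cite{Not2}, the conclusion of Theorem \ref{main} has at least the consistency strength of a Mahlo cardinal. Our proof uses one degree of Mahloness for each additional independent point.

\begin{question}
Assume that every lower finite lattice of cardinality $\aleph_2$ has breadth at least $n+3$, where $n\goe2$. Is $\omega_2$ an $n$-Mahlo cardinal in $L$?
\end{question}

Cofinal families of finite VC-dimension exist on $\omega_1$, see \cite{BBKS}. Part (d) of Theorem \ref{main} excludes them on $\omega_2$ only when they are closed under intersections.

\begin{question}
Does every cofinal family in $\fin{\omega_2}$ have infinite VC-dimension in the model of Theorem \ref{main}?
\end{question}

Our independent sets are chosen from the top down, so the method produces only finite ones.

\begin{question}
Is it consistent that every locally finite algebra of cardinality $\aleph_2$ contains an infinite set all of whose finite subsets are independent?
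\end{question}

\end{document}
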